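# A short proof of the Chen–Reidys recurrence for plane permutations and an application to the Zagier–Stanley formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Reidys found a recurrence for the number of plane permutations with a prescribed diagonal, which extends Chapuy's recursion for one-face maps to one-face hypermaps. Their proof, like Chapuy's, iterates a bijection that slices one cycle into three. In this paper we prove the recurrence, together with its versions for exceedances and cycle-types, without slicing or gluing. The proof rests on one fact. Among the factorizations of an even permutation into two $m$-cycles, each element other than the root is an anti-exceedance exactly $(m-2)!$ times. This is shown by deleting one element. The same fact gives the formula of Zagier and Stanley.

## 1 Introduction

Let $[n]=\{1,\dots,n\}$. Permutations are multiplied from right to left. We write $C(\alpha)$ for the number of cycles of a permutation $\alpha$, fixed points included, and call $\alpha$ a *long cycle* if $C(\alpha)=1$. For a partition $\lambda$ of $n$, let $\ell(\lambda)$ be its number of parts and $q^\lambda$ the number of permutations of $[n]$ of cycle-type $\lambda$. For $i\ge1$, we write $\mu\rhd_{2i+1}\eta$ if $\eta$ arises from $\mu$ on replacing some $2i+1$ parts by their sum. In that case $\kappa_{\mu,\eta}$ is the number of such sets of parts, where equal parts are regarded as distinct.

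Fix a permutation $D$ of cycle-type $\lambda$. Let $f_{\eta,\lambda}(n)$ be the number of permutations $\pi$ of cycle-type $\eta$ for which $D\pi$ is a long cycle, and put

$$
M_{\eta,\lambda}(n)=\sum_{i\ge1}\ \sum_{\mu\rhd_{2i+1}\eta}\kappa_{\mu,\eta}\,f_{\mu,\lambda}(n).
$$

The main theorem of Chen and Reidys [6] is the recurrence

$$
\bigl(n+1-\ell(\eta)-\ell(\lambda)\bigr)\,q^\lambda f_{\eta,\lambda}(n)=q^\lambda M_{\eta,\lambda}(n)+q^\eta M_{\lambda,\eta}(n). \tag{1}
$$

They obtain it from a finer identity, which expresses $M_{\eta,\lambda}(n)$ alone in terms of exceedances. Its consequences include Chapuy's recursion [3] and the formula of Zagier [15] and Stanley [14] for the number of cycles in a product of two long cycles.

The proof in [6] adapts Chapuy's bijection. A marked anti-exceedance determines, by an extremal rule, three points at which a cycle is sliced. Slicing reorders the ground set, so one has to locate the minima of the three new cycles, distinguish two outcomes, construct an inverse for each, and show that the step can be iterated. The later papers [4, 5] take the outcome of this construction as their starting point. Explicit formulas for $f_{\eta,\lambda}(n)$ are available from character theory [12], but they do not record exceedances.

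We replace the whole construction by the deletion of one element, which leaves the order of the other elements unchanged. The new ingredient is the exact count in Lemma 2, which we have not seen stated elsewhere, and the observation that it implies the recurrence. We assume only the sign of a permutation and the fact that multiplying by a transposition splits one cycle or joins two.

Several of the ideas are older. A recursive construction of factorizations into two long cycles is attributed to Gleason; see Cangelmi [2]. The closest relative of Lemma 2 is the enumeration of Lehman sequences by Cori, Marcus and Schaeffer [8], extended by Féray and Rattan [10]. There too, an extra marked element makes the number of choices at each step constant. The restriction to a subset in Proposition 1 is the localization of Chen and Reidys [7], and a similar contraction goes back to Boccara; see [9, §1.6]. The reflection that leads from Theorem 1 to Theorem 2 is taken from [6]. Everything we use is proved below.

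The paper is organized as follows. In Section 2, we recall plane permutations, count their anti-exceedances and prove the recurrence in each of the forms given in [6]. In Section 3, we deduce the Zagier–Stanley formula from the same count.

## 2 Plane permutations and the recurrence

We use the notions of [6], on an arbitrary ground set and with the first element of the top row made explicit.

**Definition 1.** Let $X$ be a set of $m\ge1$ elements, $D$ a permutation of $X$, and $r\in X$. A *plane permutation* with *diagonal* $D$ and *root* $r$ is a pair $\mathfrak p=(s,\pi)$ of permutations of $X$ such that $s=D\pi$ is a long cycle. The set of these pairs is denoted by $U(D,r)$.

**Definition 2.** Write $s=(s_0\ s_1\ \cdots\ s_{m-1})$ with $s_0=r$, and order $X$ by $s_0<_s s_1<_s\cdots<_s s_{m-1}$. An element $x$ is an *exceedance* of $\mathfrak p$ if $x<_s\pi(x)$, and an *anti-exceedance* otherwise. Their numbers are $Exc(\mathfrak p)$ and $AEx(\mathfrak p)=m-Exc(\mathfrak p)$.

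These two numbers do not depend on the root. Indeed, moving $s_0$ to the end changes nothing if $\pi$ fixes $s_0$. Otherwise it turns $s_0$ into an anti-exceedance and $\pi^{-1}(s_0)$ into an exceedance.

**Observation.** A member of $U(D,r)$ is determined by $s$, so $|U(D,r)|=(m-1)!$. Comparing signs in $s=D\pi$ shows that $C(\pi)$ is odd if and only if $D$ is an even permutation.

For a permutation $\alpha$ of $X$ and $c\in X$, let $\alpha\setminus c$ be the permutation of $X\setminus\{c\}$ obtained by erasing $c$ from the cycle form of $\alpha$. Viewing it as a permutation of $X$ that fixes $c$, and reading $(c\ c)$ as the identity, we have

$$
\alpha\setminus c=(c\ \ \alpha(c))\,\alpha. \tag{2}
$$

**Lemma 1 (Deletion).** *Let $c,v\in X$ with $u=D(v)\ne c$. Put $D'=(c\ u)\,D\,(c\ v)$, which fixes $c$ and is regarded as a permutation of $X\setminus\{c\}$. Put $r'=r$ if $r\ne c$, and $r'=u$ if $r=c$. Then $(s,\pi)\mapsto(s\setminus c,\ \pi\setminus c)$ is a bijection*

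$$
\{(s,\pi)\in U(D,r):\pi(c)=v\}\longrightarrow U(D',r')
$$

*that preserves the order of the elements of $X\setminus\{c\}$.*

*Proof.* The condition $\pi(c)=v$ means $s(c)=u$. Erasing $c$ is a bijection from the long cycles with $s(c)=u$ to the long cycles on $X\setminus\{c\}$, whose inverse inserts $c$ just before $u$. It preserves the order by the choice of $r'$. Finally, Eq. (2) gives $(s\setminus c)(\pi\setminus c)^{-1}=(c\ u)\,s\pi^{-1}(c\ v)=D'$. ∎

**Lemma 2.** *Let $m\ge2$, let $D$ be even, and let $x\in X\setminus\{r\}$. There are exactly $(m-2)!$ members $(s,\pi)$ of $U(D,r)$ in which $\pi$ is a long cycle and $x$ is an anti-exceedance.*

*Proof.* We use induction on $m$. For $m=2$, the only member is $s=\pi=(r\ x)$, and it qualifies.

Let $m\ge3$ and $u=D(x)$. We sort the members to be counted by $c=\pi^{-1}(x)$. Since $\pi(c)=x$ and $s(c)=u$, and neither $\pi$ nor $s$ has a fixed point, we have $c\notin\{x,u\}$.

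For any $c\notin\{x,u\}$, apply Lemma 1 with $v=x$. The new diagonal $D'=(c\ u)D(c\ x)$ is even. As $\pi$ does not fix $c$, it is a long cycle if and only if $\pi\setminus c$ is one. In that case $\pi(x)\neq c$, because $m\ge3$, so the deletion does not affect whether $x$ is an anti-exceedance. By induction, $c$ therefore contributes $(m-3)!$ if $r'\ne x$. It contributes $0$ if $r'=x$, since the root is an exceedance unless it is a fixed point.

Now $r'=x$ holds exactly when $c=r$ and $u=x$. So the contributing elements $c$ are those outside $\{x,u\}$ if $u\ne x$, and those outside $\{x,r\}$ if $u=x$. There are $m-2$ of them in either case, and the total is $(m-2)!$. ∎

**Example 1.** Let $D=(1\ 2\ 3)(4)$ and $r=1$. Three members of $U(D,r)$ have $C(\pi)=1$. With $\pi(s_i)$ written below $s_i$ and the anti-exceedances in bold, they are

$$
\begin{pmatrix}1&3&\mathbf4&\mathbf2\\2&4&1&3\end{pmatrix},\qquad
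\begin{pmatrix}1&4&\mathbf3&\mathbf2\\4&2&1&3\end{pmatrix},\qquad
\begin{pmatrix}1&\mathbf3&2&\mathbf4\\2&1&4&3\end{pmatrix}.
$$

Each of $2,3,4$ is an anti-exceedance $(4-2)!=2$ times.

Next we prescribe $\pi$ outside a subset $V$. Let $AEx_V(\mathfrak p)$ be the number of anti-exceedances of $\mathfrak p$ that lie in $V$.

**Proposition 1.** *Let $D$ be any permutation of $X$, let $V\subseteq X$ be nonempty, and let $\rho$ be a permutation of $X\setminus V$. Let $K$ be the set of $\mathfrak p=(s,\pi)\in U(D,r)$ such that $\pi$ agrees with $\rho$ on $X\setminus V$. Then*

$$
\sum_{\mathfrak p\in K,\ C(\pi|_V)=1}AEx_V(\mathfrak p)=\bigl|\{\mathfrak p\in K: C(\pi|_V)\text{ is odd}\}\bigr|. \tag{3}
$$

*Proof.* We use induction on $|X\setminus V|$. Suppose first that $V=X$. If $D$ is odd, both sides vanish by the Observation. If $D$ is even, the right side is $(m-1)!$. The left side is $1$ for $m=1$. For $m\ge2$ it is $(m-1)(m-2)!$ by Lemma 2, since the root is an exceedance.

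Now let $c\in X\setminus V$ and $v=\rho(c)$. We may assume that $K$ has a member $(s,\pi)$. Then $D(v)=s(c)\ne c$, so Lemma 1 applies. Whenever $\pi(c)=v$, erasing $c$ multiplies both $\pi$ and $\rho$ on the left by $(c\ v)$, which fixes $V$ pointwise. Hence the bijection of Lemma 1 maps $K$ onto the set defined in the same way by $D'$, $r'$, $V$ and $\rho\setminus c$. It preserves $\pi|_V$ and the order on $V$, and therefore both sides of Eq. (3). ∎

From now on $X=[n]$ and $D$ has cycle-type $\lambda$. By relabeling, the numbers below depend on $D$ only through $\lambda$.

**Theorem 1 (Chen–Reidys [6]).** *For every partition $\eta$ of $n$,*

$$
\sum_{\substack{\mathfrak p=(s,\pi)\in U(D,r)\\ \pi\text{ of cycle-type }\eta}}AEx(\mathfrak p)=\ell(\eta)f_{\eta,\lambda}(n)+M_{\eta,\lambda}(n). \tag{4}
$$

*Proof.* Sum Eq. (3) over all pairs $(V,\rho)$ such that $|V|$ and the cycle lengths of $\rho$ together form $\eta$.

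On the left, each $\mathfrak p$ with $\pi$ of cycle-type $\eta$ occurs once for each cycle $V$ of $\pi$, and so contributes $AEx(\mathfrak p)$ in total.

On the right, we count the members of $U(D,r)$ together with a set of $2i+1$ cycles of $\pi$, for some $i\ge0$, such that replacing their lengths by their sum turns the cycle-type of $\pi$ into $\eta$. The case $i=0$ gives $\ell(\eta)f_{\eta,\lambda}(n)$, and the cases $i\ge1$ give $M_{\eta,\lambda}(n)$. ∎

**Theorem 2 (Chen–Reidys [6]).** *Eq. (1) holds for all partitions $\eta,\lambda$ of $n$.*

*Proof.* Let $P_{\eta,\lambda}$ be the set of rooted plane permutations on $[n]$, with any root, in which $\pi$ has cycle-type $\eta$ and the diagonal has cycle-type $\lambda$. It has $n\,q^\lambda f_{\eta,\lambda}(n)$ members.

For $\mathfrak p=(s,\pi)\in P_{\eta,\lambda}$ with diagonal $D$, let $\mathfrak p^*=(s^{-1},D^{-1})$, rooted at $s_{n-1}$. Its diagonal is $s^{-1}D=\pi^{-1}$, and its order is the reverse of $<_s$. Since $\mathfrak p^{**}=\mathfrak p$, this is a bijection from $P_{\eta,\lambda}$ to $P_{\lambda,\eta}$. In particular,

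$$
q^\lambda f_{\eta,\lambda}(n)=q^\eta f_{\lambda,\eta}(n). \tag{5}
$$

For $0\le i\le n-2$ we have $D^{-1}(s_{i+1})=\pi(s_i)$. Hence $s_{i+1}$ is an anti-exceedance of $\mathfrak p^*$ if and only if $\pi(s_i)\ge_s s_{i+1}$, that is, if and only if $s_i$ is an exceedance of $\mathfrak p$. Moreover, $s_{n-1}$ is always an anti-exceedance of $\mathfrak p$, and $s_0$ is always one of $\mathfrak p^*$. Therefore

$$
AEx(\mathfrak p)+AEx(\mathfrak p^*)=n+1.
$$

Sum this over $P_{\eta,\lambda}$, apply Theorem 1 to each diagonal and root, and divide by $n$. We get

$$
q^\lambda\bigl[\ell(\eta)f_{\eta,\lambda}(n)+M_{\eta,\lambda}(n)\bigr]+q^\eta\bigl[\ell(\lambda)f_{\lambda,\eta}(n)+M_{\lambda,\eta}(n)\bigr]=(n+1)\,q^\lambda f_{\eta,\lambda}(n).
$$

By Eq. (5), this is Eq. (1). ∎

The remaining forms of the recurrence in [6] follow by summation. Let $p_k^\lambda(n)$ be the number of members of $U(D,r)$ with $C(\pi)=k$, and let $p_{a,k}^\lambda(n)$ be the number of these having $a$ exceedances.

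**Corollary 1 (Chen–Reidys [6]).** *For every $k\ge1$ and every partition $\lambda$ of $n$,*

$$
\sum_{a\ge0}(n-a-k)\,p^\lambda_{a,k}(n)=\sum_{i\ge1}\binom{k+2i}{k-1}p^\lambda_{k+2i}(n), \tag{6}
$$

$$
\bigl(n+1-k-\ell(\lambda)\bigr)q^\lambda p_k^\lambda(n)=q^\lambda\sum_{i\ge1}\binom{k+2i}{k-1}p^\lambda_{k+2i}(n)+\sum_{i\ge1}\ \sum_{\mu\rhd_{2i+1}\lambda}\kappa_{\mu,\lambda}\,q^\mu p_k^\mu(n). \tag{7}
$$

*Proof.* Sum Eq. (4) and Eq. (1) over all $\eta$ with $k$ parts. A partition with $k+2i$ parts has $\binom{k+2i}{2i+1}=\binom{k+2i}{k-1}$ sets of $2i+1$ parts, and each set yields exactly one such $\eta$. So $\sum_\eta M_{\eta,\lambda}(n)$ is the right side of Eq. (6). For the last term of Eq. (7), note that $\sum_\eta q^\eta f_{\mu,\eta}(n)=q^\mu p_k^\mu(n)$ by Eq. (5). ∎

**Remark.** Let $n=2N$, let all parts of $\lambda$ equal $2$, and let $k=N+1-2g$. Then the last sum in Eq. (7) is empty and $n+1-k-\ell(\lambda)=2g$. This is Chapuy's recursion [3] for one-face maps of genus $g$ with $N$ edges.

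## 3 The result of Zagier and Stanley

Let $\xi_{1,k}(n)$ be the number of long cycles $\omega$ on $[n]$ such that $\omega\,(1\ 2\ \cdots\ n)$ has $k$ cycles. By conjugation, any fixed long cycle may replace $(1\ 2\ \cdots\ n)$ here. Let $C(n,k)$ be the number of permutations of $[n]$ with $k$ cycles.

The formula for $\xi_{1,k}(n)$ was found by Kwak and Lee [13], Zagier [15] and Stanley [14]. Combinatorial proofs appear in [6, 8, 11]. The one in [6] derives a recurrence for the Stirling numbers and matches it with Eq. (7). Lemma 2 makes this step unnecessary, because it gives a theorem of Boccara directly. The route through Boccara's theorem is known [8], and our contribution in this section is only its derivation from Lemma 2.

Call $(\tau,z)$ a *punctured cycle* on $X$ if the permutation $\tau$ fixes $z\in X$ and $\tau\setminus z$ is a long cycle on $X\setminus\{z\}$.

**Proposition 2 (Boccara [1]).** *Let $E$ be an odd permutation of a set with $m\ge2$ elements. There are exactly $2(m-2)!$ punctured cycles $(\tau,z)$ such that $E\tau$ is a long cycle.*

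*Proof.* Fix two elements $x\ne r$ and put $D=(x\ r)E$, which is even. Then $E\tau$ is a long cycle if and only if $D\tau$ has exactly two cycles, one through $x$ and the other through $r$. As $x$ and $r$ play symmetric roles, it suffices to show that $z$ lies in the cycle through $r$ for exactly $(m-2)!$ of these punctured cycles.

Given such a $(\tau,z)$, the elements $x$ and $z$ lie in different cycles of $\tau$, and also of $D\tau$. So $\pi=\tau\,(x\ z)$ and $s=D\pi$ are long cycles, and $\pi(x)=z$.

Conversely, let $(s,\pi)\in U(D,r)$ with $\pi$ a long cycle, and put $z=\pi(x)$ and $\tau=\pi\,(x\ z)$. Then $(\tau,z)$ is a punctured cycle, and

$$
D\tau=s\,(x\ z)=\bigl(s(x)\ \cdots\ z\bigr)\bigl(s(z)\ \cdots\ x\bigr),
$$

where the dots follow $s$. The first of these cycles contains the root $r$ exactly when $z<_s x$, that is, when $x$ is an anti-exceedance. Lemma 2 now gives the count $(m-2)!$. ∎

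**Theorem 3 ([13, 14, 15]).** *Let $n,k\ge1$. If $n-k$ is odd, then $\xi_{1,k}(n)=0$. If $n-k$ is even, then*

$$
\xi_{1,k}(n)=\frac{2\,C(n+1,k)}{n(n+1)}.
$$

*Proof.* A product of two long cycles is even, which gives the first statement. Let $n-k$ be even. We count in two ways the triples $(t,\tau,z)$ on $[n+1]$ in which $t$ is a long cycle, $(\tau,z)$ is a punctured cycle, and $E=t\tau^{-1}$ has $k$ cycles.

Every permutation of $[n+1]$ with $k$ cycles is odd. By Proposition 2, the number of triples is $2(n-1)!\,C(n+1,k)$.

Alternatively, choose $z$, $\tau$ and $u=t(z)\ne z$, in $(n+1)\cdot(n-1)!\cdot n$ ways. Then $t$ is determined by $\omega=t\setminus z$, an arbitrary long cycle on the other $n$ elements. Since $E(z)=u\ne z$, the permutation $E$ has as many cycles as $E\setminus z$ has on those $n$ elements. By Eq. (2), $E\setminus z=\omega\,(\tau\setminus z)^{-1}$. So there are $\xi_{1,k}(n)$ choices for $\omega$, and comparing the two counts proves the formula. ∎

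## 4 Conclusion

In this paper, we derived the recurrence of Chen and Reidys from a count of anti-exceedances in factorizations into two long cycles. After the other cycles are deleted, the identity behind the recurrence reduces to $(m-1)\cdot(m-2)!=(m-1)!$. The splittings into $3,5,7,\dots$ parts, which in [3, 6] come from repeated slicing, appear here all at once, because the sign of the diagonal fixes the parity of the number of cycles.

The argument counts both sides and does not reproduce the slicing bijection itself. The results of [6] on sorting distances rest on the transposition action rather than on the recurrence, and we have not treated them.

## References

1. G. Boccara, Nombre de représentations d'une permutation comme produit de deux cycles de longueurs données, *Discrete Math.* 29 (1980), 105–134.
2. L. Cangelmi, Factorizations of an $n$-cycle into two $n$-cycles, *European J. Combin.* 24 (2003), 849–853.
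3. G. Chapuy, A new combinatorial identity for unicellular maps, via a direct bijective approach, *Adv. Appl. Math.* 47 (2011), 874–893.
4. G. Chapuy, V. Féray, É. Fusy, A simple model of trees for unicellular maps, *J. Combin. Theory Ser. A* 120 (2013), 2064–2092.
5. R. X. F. Chen, Combinatorially refine a Zagier–Stanley result on products of permutations, arXiv:1910.01029.
6. R. X. F. Chen, C. M. Reidys, Plane permutations and applications to a result of Zagier–Stanley and distances of permutations, *SIAM J. Discrete Math.* 30 (2016), 1660–1684.
7. R. X. F. Chen, C. M. Reidys, On the local genus distribution of graph embeddings, arXiv:1601.02574.
8. R. Cori, M. Marcus, G. Schaeffer, Odd permutations are nicer than even ones, *European J. Combin.* 33 (2012), 1467–1478.
9. A. Desai, Separation probabilities for products of two random cycles, arXiv:2612.04448.
10. V. Féray, A. Rattan, On products of long cycles: short cycle dependence and separation probabilities, arXiv:1211.6630.
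11. V. Féray, E. A. Vassilieva, Bijective enumeration of some colored permutations given by the product of two long cycles, arXiv:1006.3474.
12. A. Goupil, G. Schaeffer, Factoring $n$-cycles and counting maps of given genus, *European J. Combin.* 19 (1998), 819–834.
13. J. H. Kwak, J. Lee, Genus polynomials of dipoles, *Kyungpook Math. J.* 33 (1993), 115–125.
14. R. P. Stanley, Two enumerative results on cycles of permutations, *European J. Combin.* 32 (2011), 937–943.
15. D. Zagier, On the distribution of the number of cycles of elements in symmetric groups, *Nieuw Arch. Wisk.* (4) 13 (1995), 489–495.
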